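\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cspn}{\overline{span}}
\newcommand*{\SG}{\mathbf{Pr}(G)}
\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\tA}{\tilde{\mathcal A}}
\newcommand*{\Sub}{\mathcal P}
\newcommand*{\LH}{\mathcal L(\mathcal H)}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\sbe}{\subseteq}
\newcommand*{\Calg}{C_{\mathrm{alg}}}
\newcommand*{\Cred}{C^*_{\mathrm r}}

\begin{document}

\title[Fell bundles and the prefix expansion]{Fell bundles and the prefix expansion:\\ a short proof}
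\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buss and Exel that identifies Fell bundles over an inverse semigroup $G$ with saturated Fell bundles over its prefix expansion $\SG$, preserving the full and reduced cross-sectional $C^*$-algebras. Every element of $\SG$ lies below a least generator. It follows that the two bundles have the same cross-sectional algebra before any completion is taken. The proof needs no normal forms, no faithful representation of the bundle and no refinement theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The prefix expansion $\SG$ of an inverse semigroup $G$, due to Lawson, Margolis and Steinberg~\cite{LMS}, turns partial actions of $G$ into global actions. Following the treatment of groups in~\cite{Exel98}, Buss and Exel~\cite{BE} described it by generators $[s]$, for $s\in G$, and relations. Their main theorem \cite[Theorem~7.2]{BE} matches the Fell bundles $\A$ over $G$ with the saturated Fell bundles $\tA$ over $\SG$ and provides isomorphisms
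\[
C^*(\tA)\cong C^*(\A),\qquad \Cred(\tA)\cong\Cred(\A),\qquad C^*(\tilde\E)\cong C^*(\E),
\]
where $\E$ and $\tilde\E$ are the parts of the bundles lying over idempotents. Their results on crossed products by twisted partial actions are deduced from it.

The proof in~\cite{BE} has four ingredients. Normal forms are developed to show that $\SG$ is an inverse semigroup. The bundle is represented faithfully on a Hilbert space, by the theory of~\cite{Exel11}. Its fibers are placed in an inverse semigroup of operator bimodules, taken from \cite[Proposition~8.6]{BEreg}. Finally, the isomorphisms are obtained from the refinement theorem \cite[Theorem~8.4]{BEreg}, which has to allow a fiber of one bundle to be merely the closure of a sum of fibers of the other.

Our purpose is to prove the whole theorem without these four ingredients. In their place we use one property of the homomorphism $\partial\colon\SG\to G$ sending $[s]$ to $s$:
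\begin{equation}\label{eq:order}
x\le[s]\iff\partial x\le s\qquad(x\in\SG,\ s\in G).
\end{equation}
We derive it directly from the relations in Section~\ref{sec:expansion}. It provides every Fell bundle $\B$ over $\SG$ with inclusion maps $\B_x\to\B_{[\partial x]}$, and these maps do all the work. They recover a saturated bundle from its fibers over the generators (Section~\ref{sec:bundles}). They also show that the other fibers add nothing to the algebraic cross-sectional algebra, so that the three isomorphisms require no estimate (Section~\ref{sec:algebras}). The only facts quoted about cross-sectional algebras are those needed to define them. Section~\ref{sec:normal}, on which the theorem does not depend, gives a quick identification of the presented semigroup with the explicit one of~\cite{LMS}.

Several of the ideas have earlier sources. That $[s]$ is the largest element of degree $s$ is known from the explicit model: see Szendrei~\cite{Sz} for groups and the $F$-morphisms of~\cite{LMS} in general. Identities \eqref{eq:product} and~\eqref{eq:commute} below appear in \cite{Exel98,BE}, although we reach the second one differently. The fibers of $\tA$ are those of~\cite{BE}, and we keep the computation given there for Proposition~\ref{prop:partial}. The closest precedent for Section~\ref{sec:algebras} is \cite[Section~7]{KM}, where Kwa\'sniewski and Meyer saturate Fell bundles coming from \'etale groupoids and likewise compare the section algebras before completing them.

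\section{The expansion and its order}\label{sec:expansion}

An inverse semigroup $G$, not necessarily unital, is fixed from now on. We use the elementary theory of inverse semigroups~\cite[Chapter~1]{Lawson}. In particular, $r\le s$ means that $r=es$ for some idempotent $e$, and a regular semigroup whose idempotents commute is an inverse semigroup.

\begin{definition}\label{def:partial}
A map $\pi$ from $G$ to a semigroup is a \emph{partial homomorphism} if the following hold for all $s,t\in G$:
\begin{enumerate}[(i)]
\item $\pi(s)\pi(t)\pi(t^*)=\pi(st)\pi(t^*)$,
\item $\pi(s^*)\pi(s)\pi(t)=\pi(s^*)\pi(st)$,
\item $\pi(s)\pi(s^*)\pi(s)=\pi(s)$.
\end{enumerate}
The semigroup $\SG$ is generated by symbols $[s]$, for $s\in G$, subject to the relations which make $s\mapsto[s]$ a partial homomorphism.
\end{definition}

Each partial homomorphism $\pi$ thus induces a unique homomorphism on $\SG$ with $[s]\mapsto\pi(s)$. The identity of $G$ induces the \emph{degree map} $\partial\colon\SG\to G$. Reversing words and starring their letters interchanges (i) with (ii) and preserves (iii), so $\SG$ has an involution with $[s]^*=[s^*]$.

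Put $\eps_s=[s][s^*]$. This is a self-adjoint idempotent with $\eps_s[s]=[s]$. By (iii) and~(ii),
\begin{equation}\label{eq:product}
[s][t]=[s][s^*][s][t]=\eps_s[st].
\end{equation}
So a product of two generators is determined by its first factor and its degree. Since $(st)t^*=(st)(t^*s^*s)$, this gives the middle equality in
\begin{equation}\label{eq:commute}
[s]\eps_t\overset{\text{(i)}}=[st][t^*]=[st][t^*s^*s]\overset{\text{(ii)}}=\eps_{st}[s].
\end{equation}
For an idempotent $e\in G$, relations (iii) and (i) give $[e]=[e][e][e]=[e][e]=\eps_e$. In particular, $[e]$ is idempotent.

\begin{proposition}\label{prop:order}
The semigroup $\SG$ is inverse, the inverse of $x$ is $x^*$, and \eqref{eq:order} holds. In particular,
\[
x\le[\partial x],\qquad [s][t]\le[st],\qquad\text{and}\qquad s\le t\ \Rightarrow\ [s]\le[t].
\]
\end{proposition}

\begin{proof}
Two applications of~\eqref{eq:commute} give $\eps_s\eps_t=\eps_{ss^*t}\eps_s$, whence $\eps_s\eps_t=\eps_s\eps_t\eps_s$. The last element is self-adjoint, so $\eps_s\eps_t=\eps_t\eps_s$. The $\eps_s$ therefore generate a commutative semigroup $P$ of self-adjoint idempotents.

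By~\eqref{eq:product} and induction on word length, every $x\in\SG$ can be written as
\begin{equation}\label{eq:factor}
x=p[\partial x]\quad\text{with }p\in P.
\end{equation}
Hence $xx^*x=p\,\eps_{\partial x}\,p\,[\partial x]=x$, and likewise $x^*xx^*=x^*$. If $x$ is idempotent, then so is $\partial x$, and $x=p\,\eps_{\partial x}\in P$. Thus $\SG$ is regular and its idempotents commute.

If $r\le s$, then $r^*s=r^*r$, and (ii) yields
\[
\eps_r[s]=[r][r^*s]=[r][r^*r]=\eps_r[r]=[r],
\]
so that $[r]\le[s]$. Together with~\eqref{eq:factor}, this shows that $\partial x\le s$ implies $x\le[\partial x]\le[s]$. The converse follows by applying $\partial$.
\end{proof}

\section{Restricting and expanding Fell bundles}\label{sec:bundles}

We use the definition in \cite[Section~2]{Exel11}. A \emph{Fell bundle} $\A$ over $G$ is a disjoint family of Banach spaces $\A_s$ with an associative bilinear product $\A_s\times\A_t\to\A_{st}$ and an isometric, conjugate-linear, product-reversing involution $\A_s\to\A_{s^*}$. One requires that $\|ab\|\le\|a\|\|b\|$, that $\|a^*a\|=\|a\|^2$, and that $a^*a\ge0$ in the $C^*$-algebra $\A_{s^*s}$ for $a\in\A_s$. There are also linear isometric \emph{inclusions} $\A_r\to\A_s$ for $r\le s$. We write them as $a\mapsto j_s(a)$, recording only the target. They satisfy
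\begin{equation}\label{eq:j}
j_t(j_s(a))=j_t(a),\qquad j_s(a)j_t(b)=j_{st}(ab),\qquad j_s(a)^*=j_{s^*}(a^*)
\end{equation}
whenever the left-hand sides are defined. On $\A_s$ itself, $j_s$ is an idempotent isometry and hence the identity.

A \emph{morphism} of Fell bundles over the same inverse semigroup is a family of linear maps between corresponding fibers which preserves products, involutions and inclusions. It is contractive by the $C^*$-identity, being a $^*$-homomorphism over each idempotent. A bundle is \emph{concrete} in $\LH$ if its fibers are closed spaces of operators on the Hilbert space $\mathcal H$, with the usual operations and with set inclusions as the maps $j_s$.

Let $\Sub(\A)$ be the set of closed subspaces of the fibers of $\A$, each remembering the fiber in which it lies. It is a semigroup under $M\cdot N=\cspn MN$. The bundle is \emph{saturated} if $\A_s\cdot\A_t=\A_{st}$ for all $s,t$, that is, if $s\mapsto\A_s$ is a homomorphism.

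We begin by passing from $\SG$ to $G$.

\begin{proposition}\label{prop:restrict}
Let $\B$ be a Fell bundle over $\SG$.
\begin{enumerate}[\upshape(i)]
\item The spaces $\A_s=\B_{[s]}$ form a Fell bundle $\A=\Res\B$ over $G$, with the involution of $\B$, the inclusions $j_s=j_{[s]}$, and the product
\[
a\bullet b=j_{[st]}(ab)\qquad(a\in\A_s,\ b\in\A_t).
\]
\item The linear isometries
\[
\kappa\colon\B_x\to\A_{\partial x},\qquad\kappa(b)=j_{[\partial x]}(b),
\]
reduce to the identity when $x=[s]$, and satisfy
\begin{equation}\label{eq:kappa}
\kappa(bc)=\kappa(b)\bullet\kappa(c),\qquad\kappa(b^*)=\kappa(b)^*,\qquad\kappa(j_y(b))=j_{\partial y}(\kappa(b)).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
All these maps are defined by Proposition~\ref{prop:order}. The rules~\eqref{eq:j} allow us to replace the inclusions in any expression by a single outermost one. For $a\in\A_r$, $b\in\A_s$ and $c\in\A_t$, and for $r\le r'$ and $s\le s'$, they give
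\begin{gather*}
(a\bullet b)\bullet c=j_{[rst]}(abc)=a\bullet(b\bullet c),\qquad
(a\bullet b)^*=j_{[s^*r^*]}(b^*a^*)=b^*\bullet a^*,\\
j_{r'}(a)\bullet j_{s'}(b)=j_{[r's']}(ab)=j_{r's'}(a\bullet b).
\end{gather*}
The other two rules in~\eqref{eq:j} are inherited from $\B$, and the norm conditions hold because inclusions are isometric. For idempotent $e$ we have $[e][e]=[e]$, so $\A_e=\B_{[e]}$ as $C^*$-algebras. The element $a^*\bullet a$ is positive, being the image of $a^*a$ under the $^*$-homomorphism $\B_{[r^*][r]}\to\B_{[r^*r]}$. This proves (i).

For $b\in\B_x$ and $c\in\B_z$, both sides of the three equations in~\eqref{eq:kappa} reduce in the same way to $j_{[\partial(xz)]}(bc)$, $j_{[\partial x^*]}(b^*)$ and $j_{[\partial y]}(b)$, respectively.
\end{proof}

To go in the other direction we use the universal property of $\SG$.

\begin{proposition}\label{prop:partial}
If $\A$ is a Fell bundle over $G$, then $s\mapsto\A_s$ is a partial homomorphism from $G$ to $\Sub(\A)$.
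\end{proposition}

\begin{proof}
Let $a\in\A_s$ and $h=a^*a$. The powers $h,h^2,\dots$ lie in $\A_{s^*}\cdot\A_s$, and hence so does $u_n=h(h+1/n)^{-1}$. Since $\|a-au_n\|^2=\|h(1-u_n)^2\|\le1/n$, we get $\A_s=\A_s\cdot\A_{s^*}\cdot\A_s$. This is Definition~\ref{def:partial}(iii).

For $a\in\A_{stt^*}$ and $b\in\A_t$, we have $ab=j_s(a)b$ by~\eqref{eq:j}. This justifies the last step in
\begin{multline*}
\A_s\cdot\A_t\cdot\A_{t^*}\sbe\A_{st}\cdot\A_{t^*}=\A_{st}\cdot\A_{t^*}\cdot\A_t\cdot\A_{t^*}\\
\sbe\A_{stt^*}\cdot\A_t\cdot\A_{t^*}\sbe\A_s\cdot\A_t\cdot\A_{t^*},
\end{multline*}
where every space lies in the fiber over $stt^*$. So Definition~\ref{def:partial}(i) holds, and (ii) follows by taking adjoints.
\end{proof}

Write $x\mapsto\tA_x$ for the induced homomorphism $\SG\to\Sub(\A)$. Explicitly,
\begin{equation}\label{eq:fibers}
\tA_x=\A_{s_1}\cdots\A_{s_n}\sbe\A_{\partial x}\qquad\text{for }x=[s_1]\cdots[s_n].
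\end{equation}

\begin{proposition}\label{prop:correspondence}
Let $\A$ be a Fell bundle over $G$.
\begin{enumerate}[\upshape(i)]
\item With the operations and inclusions of $\A$, the spaces $\tA_x$ \textup(made disjoint\textup) form a saturated Fell bundle $\tA$ over $\SG$. One has $\Res\tA=\A$, and the maps $\kappa$ for $\tA$ are the set inclusions $\tA_x\sbe\A_{\partial x}$.
\item If $\A=\Res\B$ with $\B$ saturated, then $\kappa$ is an isomorphism from $\B$ onto $\tA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By~\eqref{eq:fibers}, we have $\tA_x\cdot\tA_y=\tA_{xy}$ and $(\tA_x)^*=\tA_{x^*}$. Let $x\le y$, and write $x=py$ with $p$ idempotent and $y=[s_1]\cdots[s_n]$. Then $\tA_x$ is the closed span of the products $ca_1\cdots a_n$ with $c\in\tA_p$ and $a_i\in\A_{s_i}$. As $ca_1$ lies over $(\partial p)s_1\le s_1$, we obtain from~\eqref{eq:j} that
\[
j_{\partial y}(ca_1\cdots a_n)=j_{s_1}(ca_1)\,a_2\cdots a_n\in\tA_y.
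\]
So all the structure maps of $\A$ restrict to the spaces $\tA_x$, and the axioms are inherited. This includes positivity, because $\tA_p$ is a $C^*$-subalgebra of $\A_{\partial p}$ for idempotent $p$. The last assertions hold since $\tA_{[s]}=\A_s$ and $j_s$ is the identity on $\A_s$.

(ii) The map $\kappa$ is isometric and multiplicative and $\B$ is saturated, so $x\mapsto\kappa(\B_x)$ is a homomorphism $\SG\to\Sub(\A)$. It sends $[s]$ to $\A_s$. Hence $\kappa(\B_x)=\tA_x$ for all $x$, and~\eqref{eq:kappa} completes the proof.
\end{proof}

\section{The cross-sectional algebras}\label{sec:algebras}

Let us recall the definitions from~\cite{Exel11}; a summary may be found in \cite[Section~3]{BN}. Given a Fell bundle $\A$, let $\Calg(\A)$ be the quotient of the algebraic direct sum $\bigoplus_s\A_s\delta_s$ by the linear relations
\[
a\delta_s=j_t(a)\delta_t\qquad(a\in\A_s,\ s\le t).
\]
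By~\eqref{eq:j}, it is a $^*$-algebra with $(a\delta_s)(b\delta_t)=ab\,\delta_{st}$ and $(a\delta_s)^*=a^*\delta_{s^*}$. Its enveloping $C^*$-algebra is the \emph{full} algebra $C^*(\A)$.

Let $\E$ be the restriction of $\A$ to the idempotents, and let $\varphi$ be a pure state of $C^*(\E)$. For idempotent $e$, let $\varphi_e$ be the functional $a\mapsto\varphi(a\delta_e)$ on $\A_e$. The \emph{canonical extension} of $\varphi$ is the linear functional on $\Calg(\A)$ given by
\begin{equation}\label{eq:extension}
\hat\varphi(a\delta_s)=
\begin{cases}
\lim_i\varphi_e(au_i)&\text{if $e\le s$ is an idempotent with }\varphi_e\ne0,\\
0&\text{if there is no such idempotent.}
\end{cases}
\end{equation}
Here $(u_i)$ is an approximate unit of $\A_e$, so that $au_i\in\A_{se}=\A_e$. This functional is well defined, independently of the choices, and positive \cite[Propositions~6.1 and~7.4]{Exel11}. The \emph{reduced} algebra $\Cred(\A)$ is the Hausdorff completion of $\Calg(\A)$ for the seminorm $\sup_\varphi\|\Upsilon_{\hat\varphi}(\,\cdot\,)\|$, where $\Upsilon_{\hat\varphi}$ is the GNS representation of $\hat\varphi$ and $\varphi$ ranges over the pure states of $C^*(\E)$.

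Saturation plays no role in the next result.

\begin{proposition}\label{prop:algebras}
Let $\B$ be a Fell bundle over $\SG$, let $\A=\Res\B$, and let $\F$ and $\E$ be the restrictions of $\B$ and $\A$ to the idempotents. The formula
\[
K(b\delta_x)=\kappa(b)\delta_{\partial x}
\]
defines $^*$-isomorphisms $\Calg(\B)\to\Calg(\A)$ and $\Calg(\F)\to\Calg(\E)$. They induce isomorphisms
\[
C^*(\B)\cong C^*(\A),\qquad C^*(\F)\cong C^*(\E),\qquad\Cred(\B)\cong\Cred(\A).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:kappa}, $K$ is a well-defined $^*$-homomorphism $\Calg(\B)\to\Calg(\A)$. Every inclusion of $\A$ is an inclusion of $\B$, so $L(a\delta_s)=a\delta_{[s]}$ is a well-defined linear map in the opposite direction. We have $KL(a\delta_s)=a\delta_s$ and
\[
LK(b\delta_x)=j_{[\partial x]}(b)\,\delta_{[\partial x]}=b\delta_x.
\]
Hence $K$ is bijective. Since $\partial$ and $s\mapsto[s]$ both preserve idempotents, the same argument applies to $\F$ and $\E$. Passing to enveloping $C^*$-algebras gives the first two isomorphisms.

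In particular, $\varphi\mapsto\psi=\varphi\circ K$ is a bijection from the pure states of $C^*(\E)$ to those of $C^*(\F)$. For idempotents $p\in\SG$ and $e\in G$, it satisfies
\[
\psi_p=\varphi_{\partial p}\circ\kappa\qquad\text{and}\qquad\psi_{[e]}=\varphi_e.
\]
We claim that $\hat\psi(a\delta_{[s]})=\hat\varphi(a\delta_s)$ for every $a\in\A_s$.

Suppose that $\varphi_e\ne0$ for some idempotent $e\le s$. Then $[e]\le[s]$ and $\psi_{[e]}\ne0$. We may thus compute both values from~\eqref{eq:extension} with the same approximate unit $(u_i)$ of $\A_e=\B_{[e]}$. As $[s][e]=[e]=[se]$, we have $a\bullet u_i=au_i$, and the two limits coincide term by term.

Suppose that there is no such $e$. Every idempotent $p\le[s]$ has $\partial p\le s$, so $\psi_p=\varphi_{\partial p}\circ\kappa=0$. Both values are then zero, and the claim is proved.

Thus $\hat\psi=\hat\varphi\circ K$. The $^*$-isomorphism $K$ therefore implements a unitary equivalence between $\Upsilon_{\hat\psi}$ and $\Upsilon_{\hat\varphi}\circ K$, and so it preserves the reduced seminorms.
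\end{proof}

We can now collect the results into the theorem of Buss and Exel.

\begin{theorem}[{\cite[Theorem~7.2]{BE}}]\label{thm:main}
Let $G$ be an inverse semigroup.
\begin{enumerate}[\upshape(i)]
\item For every Fell bundle $\A$ over $G$, the map $s\mapsto\A_s$ is a partial homomorphism into $\Sub(\A)$, and it is a homomorphism exactly when $\A$ is saturated. The values of the induced homomorphism form a saturated Fell bundle $\tA$ over $\SG$, with
\[
\tA_x=\A_{s_1}\cdot\A_{s_1^*}\cdots\A_{s_n}\cdot\A_{s_n^*}\cdot\A_s\qquad\text{for }x=\eps_{s_1}\cdots\eps_{s_n}[s].
\]
\item The assignment $\A\mapsto\tA$ is an equivalence from the category of Fell bundles over $G$ to that of saturated Fell bundles over $\SG$, with quasi-inverse $\Res$.
\item For bundles concrete in $\LH$, one may replace $\Sub(\A)$ in \textup{(i)} by the semigroup of all closed subspaces of $\LH$, and the assignments in \textup{(ii)} are mutually inverse bijections.
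\item The inclusions $\tA_x\sbe\A_{\partial x}$ induce isomorphisms
\[
C^*(\tA)\cong C^*(\A),\qquad\Cred(\tA)\cong\Cred(\A),\qquad C^*(\tilde\E)\cong C^*(\E),
\]
where $\tilde\E$ and $\E$ are the restrictions of $\tA$ and $\A$ to the idempotents.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) This is contained in Propositions \ref{prop:partial} and~\ref{prop:correspondence}(i), formula~\eqref{eq:fibers} and the definition of saturation.

(ii) A morphism $\A\to\A'$ is continuous and multiplicative, so it maps $\tA_x$ into $\tA'_x$. A morphism $\B\to\B'$ restricts to a morphism $\Res\B\to\Res\B'$ and commutes with $\kappa$, because it preserves inclusions. So both assignments are functors, and the identifications in Proposition~\ref{prop:correspondence} are natural.

(iii) Forgetting the fiber in which a subspace lies is a homomorphism from $\Sub(\A)$ to the semigroup of closed subspaces of $\LH$. Both assignments send concrete bundles to concrete bundles. For these, $\kappa$ sends each operator to itself, so the isomorphism in Proposition~\ref{prop:correspondence}(ii) is an equality.

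(iv) Apply Proposition~\ref{prop:algebras} to $\B=\tA$.
\end{proof}

\section{The explicit model}\label{sec:normal}

So far only the presentation of $\SG$ has been used. We finish by recovering the normal form of~\cite{BE}, which identifies $\SG$ with the semigroup $H$ of~\cite{LMS}. The elements of $H$ are the pairs $(A,t)$ in which $A\sbe G$ is a finite set containing $t$ and $tt^*$, and $rr^*=tt^*$ for all $r\in A$. They are multiplied by the rule
\[
(A,t)(B,s)=(tss^*t^*A\cup tB,\ ts).
\]
For a nonempty finite set $A\sbe G$, put $\eps_A=\prod_{r\in A}\eps_r$. In place of the action on filters constructed in \cite[Section~5]{BE}, we use the familiar device of restricting a global action to a subset (see~\cite{KL} for groups).

\begin{proposition}
The map $(A,t)\mapsto\eps_A[t]$ is an isomorphism from $H$ onto $\SG$.
\end{proposition}

\begin{proof}
Given $t\in G$, write $e=tt^*$. Then $[t]=[t][t^*][t]=[e][t]$. Since $[e]=\eps_e$ commutes with $\eps_A$, identity~\eqref{eq:commute} gives
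\begin{equation}\label{eq:cut}
\eps_A[t]=[e]\eps_A[t]=\eps_{eA}[t]
\end{equation}
for every nonempty finite $A\sbe G$. For $(A,t)$ and $(B,s)$ in $H$, it follows from \eqref{eq:commute}, \eqref{eq:product} and~\eqref{eq:cut} that
\[
\eps_A[t]\,\eps_B[s]=\eps_A\eps_{tB}\eps_t[ts]=\eps_{tB}\eps_A[ts]=\eps_{tB}\eps_{tss^*t^*A}[ts].
\]
So our map is a homomorphism.

By~\eqref{eq:factor}, any $x\in\SG$ equals $\eps_A[t]$ for some finite set $A$ and $t=\partial x$. For $r\in A$ we have $\eps_rx=x$, hence $rr^*t=t$, and hence $(er)(er)^*=e$. So $(eA\cup\{e,t\},t)$ belongs to $H$. Its image is $x$, by~\eqref{eq:cut} and the equality $[t]=\eps_e\eps_t[t]$. This proves surjectivity.

Suppose finally that two pairs have the same image. Applying $\partial$, we see that they have the form $(A,t)$ and $(B,t)$. Multiplying on the right by $[t^*]$ then gives $\eps_A=\eps_B$. Let $\lambda$ be the Wagner--Preston homomorphism, so that $\lambda_s$ is the partial bijection $u\mapsto su$ of $G$ with domain $\{u:s^*su=u\}$. Let $q$ be the identity map of $A^*=\{r^*:r\in A\}$, and put $\theta_s=q\lambda_sq$. Then $\theta_{s^*}=\theta_s^{-1}$. Since $q$ commutes with the idempotent $\lambda_sq\lambda_{s^*}$, we also have
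\[
\theta_r\theta_s\theta_{s^*}=q\lambda_r\,q\,(\lambda_sq\lambda_{s^*})\,q=q\lambda_{rs}\,q\,\lambda_{s^*}q=\theta_{rs}\theta_{s^*}.
\]
Taking inverses gives Definition~\ref{def:partial}(ii), so $\theta$ is a partial homomorphism.

The induced homomorphism sends $\eps_r$ to the identity map of the domain of $\theta_{r^*}$. Note that $e=tt^*$ lies in $A^*$. If $rr^*=e$, this domain contains $e$ exactly when $r^*e=r^*$ lies in $A^*$, that is, when $r\in A$. So the image of $\eps_A$ is defined at $e$. The same is then true of the image of $\eps_B$, which forces $B\sbe A$. By symmetry, $A=B$.
\end{proof}

\end{document}
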